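\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\D}{\mathcal D}

\title{Near-Optimal Graph Orientation and Coloring\\ in Scalable MPC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a massively parallel computation (MPC) algorithm that orients any graph of arboricity $\lambda$ with maximum outdegree $\lceil(1+\eps)\lambda\rceil$ in $O(\log\log n)$ rounds, for any constant $\eps>0$. It uses strongly sublinear local memory and near-linear global memory, and it also finds a $(1+\eps)$-approximate densest subgraph. As an application, we compute a coloring with at most $(2+\eps)\lambda+1$ colors in $\poly(\log\log n)$ rounds. Ghaffari and Grunau [PODC'25] obtained outdegree $O(\lambda\log\log n)$ in $\poly(\log\log n)$ rounds and asked whether $O(\lambda)$ is possible. The best previous bound in that many rounds was $O(\lambda\log\log n/\log\log\log n)$, for both orientation and coloring [Mitrovi\'c, Pan, and Sheu 2026].
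\end{abstract}

{\small\tableofcontents}

\section{Introduction}
We show that a nearly optimal low-outdegree orientation of any graph can be computed in $O(\log\log n)$ rounds of scalable MPC. The precise statements follow a review of the model and of earlier work.

\subsection{Models and Basic Definitions}
\paragraph{Massively Parallel Computation Model.} In the MPC model~\cite{KSV10,GSZ11}, a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges is spread over machines that communicate in synchronous rounds. In a round, a machine can send and receive only as much as it can store. An algorithm is \emph{scalable} if this \emph{local memory} is $n^\delta$ words of $O(\log n)$ bits, for an arbitrarily small constant $\delta>0$. The \emph{global memory} is the total over all machines. The notation $\tO(\cdot)$ hides $\poly(\log n)$ factors.

\paragraph{LOCAL Model.} In the LOCAL model~\cite{Lin92}, the vertices are the processors, and they exchange messages along the edges. \emph{Graph exponentiation}~\cite{LW10} simulates $R$ such rounds in $O(\log R)$ MPC rounds by repeatedly doubling the radius that each vertex sees. It applies only when the neighborhoods fit in memory.

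\paragraph{Density, Arboricity, and Orientations.} The \emph{density} of a nonempty set $S\subseteq V$ is $|E(S)|/|S|$, where $E(S)$ consists of the edges inside $S$. We write $\alpha=\alpha(G)$ for the largest density. The \emph{arboricity} $\lambda$ is the least number of forests that cover $E$. The best possible maximum outdegree of an orientation is $\lceil\alpha\rceil$~\cite{Hak65}, and $\lceil\alpha\rceil\le\lambda\le\lceil\alpha\rceil+1$.

\subsection{State of the Art in Scalable MPC and Distributed Algorithms}
\paragraph{LOCAL Algorithms.} The peeling algorithm of Barenboim and Elkin~\cite{BE08} reaches outdegree $(2+\eps)\lambda$ in $O(\log n)$ rounds. Outdegree $\lceil(1+\eps)\lambda\rceil$ is possible in $\poly(\log n)$ rounds~\cite{GS17}; see also~\cite{SV20}. Even on forests, constant outdegree needs $\Omega(\log n)$ rounds, as a consequence of~\cite{Lin92}.

\paragraph{Scalable MPC Algorithms.} Ghaffari, Lattanzi, and Mitrovi\'c~\cite{GLM19} compressed peeling to roughly $\sqrt{\log n}$ rounds, building on the sparsification of~\cite{GU19}. Ghaffari and Grunau~\cite{GG25} reached $\poly(\log\log n)$ rounds by discarding $O(\lambda)$ edges per vertex in each exponentiation step. This costs a factor $\log\log n$ in the outdegree, and they posed its removal as an open problem. Mitrovi\'c, Pan, and Sheu~\cite{MPS26} discard edges less often and obtain a tradeoff. They also leave open whether a constant approximation is possible in $\poly(\log\log n)$ rounds.

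\begin{center}\small
\begin{tabular}{lll}
\hline
Reference & Outdegree & Rounds\\
\hline
\cite{GLM19} & $(2+\eps)\lambda$ & $\sqrt{\log n}\cdot\poly(\log\log n)$\\
\cite{GLMPU23}, forests only & $2$ & $O(\log\log n)$\\
\cite{GG25} & $O(\lambda\log\log n)$ & $\poly(\log\log n)$\\
\cite{MPS26} & $(2+\eps)(t+1)\lambda$ & $(\log n)^{1/(t+2)}\cdot\poly(\log\log n)$\\
\cite{MPS26} & $O(\lambda\log\log n/\log\log\log n)$ & $\poly(\log\log n)$\\
Theorem~\ref{thm:main} & $\lceil(1+\eps)\lambda\rceil$ & $O(\log\log n)$\\
\hline
\end{tabular}
\end{center}

Both \cite{GG25} and \cite{MPS26} also give colorings, with a number of colors proportional to their outdegree. For densest subgraph, the known approximation factors are $1+\eps$ in roughly $\sqrt{\log n}$ rounds~\cite{GLM19}, and $4+\eps$ and $6+\eps$ in roughly $\log^{1/3}n$ and $\log^{1/4}n$ rounds~\cite{MPS26}. These three algorithms use $\tO(m+n^{1+\delta})$ global memory.

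\subsection{Our Results}
Throughout, $\eps,\delta\in(0,1)$ are arbitrary constants. Hidden constants, including the exponent in $\tO(\cdot)$, may depend on them. The algorithms are not given $\alpha$ or $\lambda$.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
A randomized MPC algorithm with $n^\delta$ local memory and $\tO(m+n)$ global memory computes, in $O(\log\log n)$ rounds and with high probability, an orientation of any graph with maximum outdegree at most
\[
\bigl\lceil(1+\eps)\lceil\alpha\rceil\bigr\rceil\le\lceil(1+\eps)\lambda\rceil,
\]
together with a vertex set of density at least $\alpha/(1+\eps)$.
\end{restatable}

The algorithm of~\cite{GG25} is deterministic when $\lambda\le(\log n)^{O(\log\log n)}$, and it then outputs a partition into layers. We improve this part too, matching the outdegree of Barenboim and Elkin.

\begin{restatable}{theorem}{LayerThm}\label{thm:layers}
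A deterministic MPC algorithm with $n^\delta$ local memory and $\tO(m+n)$ global memory computes, in $O(\log(2\lambda)\cdot\log\log n)$ rounds, a layer assignment $\ell\colon V\to\{1,2,\dots\}$ in which every vertex $v$ has at most $(2+\eps)\alpha$ neighbors $u$ with $\ell(u)\ge\ell(v)$. For every $t$, at most $n\cdot2^{-\Omega(t)}$ vertices lie above layer $t$.
\end{restatable}

\begin{restatable}{theorem}{ColoringThm}\label{thm:coloring}
A randomized MPC algorithm with $n^\delta$ local memory and $\tO(m+n)$ global memory computes, in $O((\log\log n)^4)$ rounds and with high probability, a proper coloring of any graph with at most $(2+\eps)\alpha+1$ colors.
\end{restatable}

\paragraph{Discussion.} For bounded arboricity, Theorem~\ref{thm:main} gives outdegree at most the optimum plus one. Under the 1-vs-2 cycle conjecture, the exact optimum cannot be reached in $o(\log n)$ rounds. To see this, delete two random edges from the input cycles and attach a triangle to each end of the first edge. The optimum is then $1$ for one cycle, and with probability at least $1/2$ it is $2$ for two equal cycles. The factor $2$ in Theorems~\ref{thm:layers} and~\ref{thm:coloring} is necessary for cliques.

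The $O(\log\log n)$ round complexity is the logarithm of the LOCAL lower bound. This is the limit suggested by the conditional lower bounds of~\cite{GKU19}. Those bounds concern component-stable algorithms, and ours are not component-stable, so we do not claim a matching lower bound. We leave open whether $O(\log\log n)$ rounds also suffice in Theorems~\ref{thm:layers} and~\ref{thm:coloring} for all $\lambda$.

\subsection{Technical Overview}
\paragraph{Orientation.} We start from the multiplicative weights approach to fractional orientation~\cite{BGM14,SV20}. Given $d\ge\alpha$, each vertex repeatedly selects the $d$ incident edges that have been selected least often. After $O(\log n)$ steps, every edge has been selected almost once per step on average. Sampling, which \cite{GLM19} also uses to sparsify this approach, removes the dependence on $d$. But a vertex of degree much larger than $d$ still has to consult many neighbors in every step, and this prevents exponentiation.

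Our first observation is that \emph{a larger quota makes up for outdated information}. If a vertex sees the counters of some edges with a delay of $\theta$ steps, the process makes the same progress provided that the vertex selects $2^{\theta-1}d$ of these edges. We give each vertex--edge pair its own delay, and we ensure that a vertex has only $2^{O(\theta)}d$ edges of delay $\theta$. After sampling, the outcome of $R$ steps at a vertex depends on only $2^{O(R)}\poly(\log n)$ edges. A machine can therefore simulate $\Omega(\log n)$ steps at once.

Only selections at delay $1$ respect the quota $d$, so only these may enter the output. We run the process in $T$ phases, starting from delays of about $\log n$. Whenever a vertex selects an edge often at a delay larger than $1$, we halve that delay. An edge needs only $O(\log\log n)$ halvings. Hence, for a suitable $T=O(\log\log n)$, \emph{every} edge is served at delay $1$ in almost all phases, and we output the average of the phases. The $\log\log n$ factor thus appears in the number of phases and not in the outdegree.

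Two further ideas give the memory and round bounds. First, all edges start in a \emph{band} that runs only $O(\log\log n)$ steps per phase. An edge that is not served moves to the next band, which runs twice as many steps. Band sizes decay doubly exponentially, and this pays for the larger neighborhoods of the higher bands. Second, between two phases a delay at most halves and a band rises by at most one. The neighborhoods can thus be updated with three exponentiation steps, and a phase takes $O(1)$ rounds.

\paragraph{Coloring.} Once an orientation is known, we may peel by indegree alone, since the outgoing edges are few. Information then travels only along outgoing edges, and exponentiation becomes easy. We color the resulting layers from the top down, using the vertex partitioning and directed exponentiation of~\cite{GG25}.

\subsection{Other Related Work}
Halving the delays of the edges that turn out to matter is in the spirit of Clarkson's iterative reweighting~\cite{Cla95}. Our analysis caps the exponential weights, as is done in boosting~\cite{DW00}. Giving a doubly exponentially growing budget to a shrinking graph goes back to~\cite{ASSWZ18} and is also used in~\cite{GG25}. Rounding one bit at a time along short trails is a known technique~\cite{GHKMSU17,SV20}. We use a variant with a small additive error.

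\section{Preliminaries}
We assume that $n$ is sufficiently large and that $m\ge1$, so $\alpha\ge1/2$. Logarithms are binary unless written $\ln$. We fix a constant $\eta\le1/128$, small in terms of $\eps$, such that $1/\eta$ is a power of two. All MPC algorithms below use $n^\delta$ local memory and $\tO(m+n)$ global memory.

Sorting and aggregating by key take $O(1)$ rounds~\cite{GSZ11}. So does \emph{fetching}, in which each requester obtains up to $n^{\delta/2}$ records of up to $n^{\delta/2}$ words each. Its global memory is linear in the size of the input and of all the answers~\cite[Lemma 4.1]{GG25}.

\subsection{Fractional Orientations}
A \emph{half-edge} is a pair $(v,e)$ in which $v$ is an endpoint of the edge $e$.

\begin{definition}[Fractional Orientation]
A \emph{fractional orientation} of a multigraph gives each half-edge a \emph{share} $x(v,e)\ge0$, such that the two shares of each edge sum to $1$. The \emph{load} of $v$ is $\sum_e x(v,e)$. The load of $x$ is the largest load of a vertex.
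\end{definition}

The load of $x$ is at least the density of any vertex set. If all shares are $0$ or $1$, then $x$ is an orientation, and loads are outdegrees.

\begin{claim}\label{cl:discrete}
A fractional orientation of load $a$ can be changed, edge by edge, into one of load at most $(1+2\eta)a$ whose shares are multiples of $\eta$.
\end{claim}
\begin{proof}
Round the smaller share of each edge down. The larger share is at least $1/2$ and grows by less than $\eta$.
\end{proof}

\begin{claim}\label{cl:dual}
Let $X$ be a set of edges of a multigraph, and let $S=\{v:\deg_X(v)>d\}$. If $|E(S)|\le d|S|$, then $\sum_v\min\{d,\deg_X(v)\}\ge|X|$.
\end{claim}
\begin{proof}
The sum equals $d|S|+\sum_{v\notin S}\deg_X(v)\ge|X\cap E(S)|+|X\setminus E(S)|$.
\end{proof}

\section{Edge-Orientation Algorithm}
Let $\kappa=\eta^{-3}$. We work on the multigraph $G'$ that has $4\kappa$ copies of each edge of $G$, so that $\alpha(G')=4\kappa\alpha\ge2\kappa$. Fix an integer guess $d$ with $\kappa\le d\le\poly(n)$, and a sampling probability $p\in[\kappa/d,1]$. A \emph{witness} is a vertex set of density greater than $d$ in $G'$. We aim to find either a witness or a fractional orientation of $G'$ with load close to $d$.

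Let $M=n+|E(G')|\le n^3$, and let $\Lambda=2^s$ be the least power of two that is at least $\log M$. Set
\[
T=\frac{3s}{\eta},\qquad A=\frac{3}{\eta^2},\qquad
L_j=2^j\Bigl\lceil\frac{2}{\eta^2}\ln(8TA^T)\Bigr\rceil,\qquad
M_j=M\exp(-\eta^2L_j/4).
\]
Both $T$ and $L_0$ are $O(\log\log n)$, so $M/M_0=\poly(\log n)$. Let $J\ge0$ be the largest index with $M_J\ge1$. Then $L_J=O(\log n)$. Also $J\le s$, because $\eta^2L_j/4\ge2^j$.

\begin{definition}[Bands and Delays]
A \emph{state} gives each edge of $G'$ a \emph{band} in $\{0,\dots,J\}$, and each half-edge a \emph{delay} in $\{1,2,4,\dots,\Lambda\}$. Let $E_j$ be the set of edges in band $j$. Let $C(v,\theta)$ be the set of edges $e$ for which $(v,e)$ has delay $\theta$. A vertex is \emph{blocked} in band $j$ if more than $\eta d$ of its edges lie in bands above $j$.
\end{definition}

For a delay $\theta$, define the \emph{quota} $q_\theta$ and its sampled counterpart $r_\theta$ by
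\[
q_\theta=2^{\theta-1}d,\qquad r_\theta=\lceil(1+\eta)pq_\theta\rceil\le(1+2\eta)pq_\theta .
\]
Sections~\ref{sec:select} and~\ref{sec:update} describe and analyze the algorithm. Section~\ref{sec:mpc} implements it in MPC, and Section~\ref{sec:round} rounds its output.

\subsection{Select}\label{sec:select}
Algorithm~\ref{alg:select} processes one band in a fixed state. The \emph{counter} $c_t(e)$ is the number of times that $e$ is selected in steps $1,\dots,t$, summed over its two endpoints. We put $c_t(e)=0$ for $t\le0$. In every step, every half-edge is \emph{sampled} independently with probability $p$.

\begin{algorithm}[ht]
\caption{Select$(j)$}\label{alg:select}
\DontPrintSemicolon
\For{$t=1,\dots,L_j$}{
  \ForEach{vertex $v$ that is not blocked in band $j$, and each delay $\theta$}{
    List $C(v,\theta)\cap E_j$ in increasing order of the key $(c_{t-\theta}(e),\mathrm{id}(e))$.\;
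    Scan the list up to and including the $r_\theta$-th edge $e$ for which $(v,e)$ is sampled in step $t$, or to its end if there is no such edge.\;
    Vertex $v$ \emph{selects} all scanned edges, whether sampled or not.\;
  }
}
For $0\le t<L_j$ and $0\le h\le2L_j$, let $X_{t,h}=\{e\in E_j:c_t(e)\le h\}$. If one of the sets $\{v:\deg_{X_{t,h}}(v)>d\}$ is a witness, return it.\;
For $e\in E_j$, let $y(v,e)$ be the fraction of the $L_j$ steps in which $v$ selected $e$.\;
Call $(v,\theta)$ \emph{overloaded} if $\sum_{e\in C(v,\theta)\cap E_j}y(v,e)>(1+4\eta)q_\theta$. In that case, reset these values $y(v,e)$ to $0$.\;
Return $y$. An edge $e=uv\in E_j$ \emph{fails} if $y(u,e)+y(v,e)<1-5\eta$.\;
\end{algorithm}

In this subsection the state and $j$ are fixed, and $L=L_j$. If a witness is returned, no edge is counted as failing.

\begin{claim}[Sampling]\label{cl:sampling}
Fix an unblocked vertex $v$ and a delay $\theta$.
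\begin{enumerate}
\item Conditioned on the steps before $t$, each of the first $q_\theta$ edges of the list in step $t$ is selected by $v$ with probability at least $1-\eta$.
\item The pair $(v,\theta)$ is overloaded with probability at most $\exp(-L)$.
\end{enumerate}
\end{claim}
\begin{proof}
An edge as in (1) is missed only if at least $(1+\eta)pq_\theta$ of the first $q_\theta$ edges are sampled. By Chebyshev's inequality, this has probability at most $1/(\eta^2pq_\theta)\le1/(\eta^2\kappa)=\eta$.

For (2), reveal the coins of $(v,\theta)$ in the order in which they are scanned over all $L$ steps, and continue with dummy coins. This is a sequence of independent coins of bias $p$. The scanned coins contain at most $Lr_\theta\le(1+2\eta)pq_\theta L$ successes. If the pair is overloaded, they include the first $\lfloor(1+4\eta)q_\theta L\rfloor+1$ coins, whose expected number of successes is some $\mu\ge(1+4\eta)pq_\theta L$. Since $Lr_\theta\le(1-\eta)\mu$, a Chernoff bound gives probability at most $\exp(-\eta^2\mu/2)\le\exp(-L)$.
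\end{proof}

The analysis uses the following lag, weight function, and potential function:
\[
z_t(e)=(1-3\eta)t-\eta L-c_t(e),\qquad
w(z)=\min\{1,\exp(\eta z)\},\qquad
f(z)=\begin{cases}\exp(\eta z)&z\le0,\\ 1+\eta z&z>0.\end{cases}
\]
Note that $f'=\eta w$ and that $\ln w$ is $\eta$-Lipschitz. In step $t$, the \emph{weight} of $e\in E_j$ is $w_e=w(z_{t-1}(e))$. The weight $w(X)$ of an edge set is the sum of the weights of its edges. Let $P_v$ consist of the $d$ edges of $E_j$ at $v$ with the smallest counters $c_{t-1}$, or of all of them if there are fewer. The next lemma shows that the larger quotas make up for the delays.

\begin{lemma}[Compensation]\label{lem:comp}
Let $I$ consist of the first $q_\theta$ edges of the list of $(v,\theta)$ in step $t$, or of the whole list if it is shorter. Then $w(I)\ge w(P_v\cap C(v,\theta))$.
\end{lemma}
\begin{proof}
Let $P=P_v\cap C(v,\theta)$ and $k=|P\setminus I|\le d$. We may assume $k\ge1$. Then $|I|=2^{\theta-1}d$, and so
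\[
|I\setminus P|\ge2^{\theta-1}d-(d-k)\ge2^{\theta-1}k .
\]
Let $e\in P\setminus I$ and $e'\in I$. A counter never decreases, and it grows by at most $2$ per step. Hence
\[
c_{t-1}(e')\le c_{t-\theta}(e')+2(\theta-1)\le c_{t-\theta}(e)+2(\theta-1)\le c_{t-1}(e)+2(\theta-1).
\]
This gives $w_{e'}\ge\exp(-2\eta(\theta-1))\,w_e\ge2^{-(\theta-1)}w_e$. Therefore $w(I\setminus P)\ge w(P\setminus I)$.
\end{proof}

\begin{lemma}[Few Failures]\label{lem:fail}
If $N$ edges lie in bands above $j$, then the expected number of edges that fail in Select$(j)$ is at most $3M\exp(-\eta^2L_j)+2N/\eta^2$.
\end{lemma}
\begin{proof}
Let $\Phi_t=\sum_{e\in E_j}f(z_t(e))$. Let $\chi_t$ indicate that no set $X_{t',h}$ with $t'<t$ yields a witness. Then $\chi_t\le\chi_{t-1}$, and $\chi_t$ is determined by the steps before $t$. Condition on those steps, and suppose that $\chi_t=1$.

For every $h$ we have $|P_v\cap X_{t-1,h}|=\min\{d,\deg_{X_{t-1,h}}(v)\}$. By Claim~\ref{cl:dual}, these numbers sum over $v$ to at least $|X_{t-1,h}|$. The weight of an edge is a positive nonincreasing function of its counter. It is therefore a nonnegative combination of the indicators of the sets $X_{t-1,h}$, and we obtain
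\[
\sum_v w(P_v)\ge w(E_j).
\]
At most $2N/(\eta d)$ vertices are blocked, and each has $w(P_v)\le d$. Let $k_e\in\{0,1,2\}$ be the number of selections of $e$ in step $t$. Lemma~\ref{lem:comp} and Claim~\ref{cl:sampling}(1) give
\begin{equation}\label{eq:gain}
\E\Bigl[\sum_{e\in E_j}w_ek_e\Bigr]\ge(1-\eta)\sum_{v\text{ unblocked}}w(P_v)\ge(1-\eta)\,w(E_j)-\frac{2N}{\eta}.
\end{equation}
The lag of $e$ changes by $\Delta=1-3\eta-k_e$, where $|\Delta|\le1+3\eta$. Thus
\[
f(z_t(e))-f(z_{t-1}(e))\le\eta w_e\bigl(\Delta+|\Delta|(\exp(\eta|\Delta|)-1)\bigr)\le\eta w_e(\Delta+2\eta)=\eta w_e(1-\eta-k_e).
\]
Summing over $e$ and using \eqref{eq:gain}, the conditional expectation of $\Phi_t-\Phi_{t-1}$ is at most $2N$. Since $\Phi_0\le M\exp(-\eta^2L)$, it follows that
\[
\E[\chi_L\Phi_L]\le M\exp(-\eta^2L)+2NL.
\]

An edge with $c_L(e)<(1-5\eta)L$ has $z_L(e)>\eta L$, so it contributes at least $1+\eta^2L$ to $\Phi_L$. Such edges account for at most $M\exp(-\eta^2L)+2N/\eta^2$ failures in expectation. Every other failing edge belongs to an overloaded pair at one of its endpoints. By Claim~\ref{cl:sampling}(2), the expected number of these is at most $2M\exp(-L)$.
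\end{proof}

\subsection{Select + Update}\label{sec:update}
Algorithm~\ref{alg:update} runs $T$ phases and changes the state after each. A shorter delay is granted only for a limited time, as a \emph{lease}. The time limit keeps the size of $C(v,\theta)$ from growing with $T$.

\begin{algorithm}[ht]
\caption{SelectAndUpdate$(d,p)$}\label{alg:update}
\DontPrintSemicolon
Put every edge in band $0$. Initially there are no leases.\;
\For{phase $\tau=1,\dots,T$}{
  The delay of a half-edge is the least $\theta$ for which it holds a valid lease, or $\Lambda$ if it holds none.\;
  Run Select$(j)$ for all bands $j$, with fresh counters and coins. If a witness is found, return it.\;
  Record $x_\tau(v,e)=y(v,e)$ if $(v,e)$ has delay $1$, and $x_\tau(v,e)=0$ otherwise.\;
  Every half-edge $(v,e)$ with delay $2\theta\ge2$ and $y(v,e)\ge\eta$ receives a lease for $\theta$, valid in the next $\theta/\eta$ phases.\;
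  Move every failing edge up by one band.\;
  If, for some $j\ge1$, more than $M_j$ edges have band at least $j$, then abort.\;
}
Return $\frac1T\sum_\tau x_\tau$, with the two shares of each edge rescaled to sum to $1$.\;
\end{algorithm}

Since $M_{J+1}<1$, no edge passes band $J$ unless the run aborts. From one phase to the next, a delay falls by at most a factor of two.

\begin{claim}\label{cl:classes}
In every phase, for all $v$ and $\theta$,
\[
\sum_{e\in C(v,\theta)}y(v,e)\le(1+5\eta)q_\theta\qquad\text{and}\qquad|C(v,\theta)|\le8^\theta d/\eta^2 .
\]
\end{claim}
\begin{proof}
Let $j$ be the lowest band in which $v$ is not blocked. Lower bands contribute nothing to the sum, and band $j$ contributes at most $(1+4\eta)q_\theta$. Higher bands contain at most $\eta d\le\eta q_\theta$ edges at $v$, each of which contributes at most $1$. This proves the first bound.

By the first bound, at most $2q_{2\theta}/\eta=4^\theta d/\eta$ half-edges at $v$ receive a lease for $\theta$ in one phase. If $\theta<\Lambda$, every half-edge of delay $\theta$ received such a lease in one of the previous $\theta/\eta$ phases. Hence $|C(v,\theta)|\le\theta4^\theta d/\eta^2\le8^\theta d/\eta^2$. For $\theta=\Lambda$ we have $|C(v,\Lambda)|\le M\le2^\Lambda$.
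\end{proof}

\begin{lemma}\label{lem:abort}
Algorithm~\ref{alg:update} aborts with probability at most $1/4$.
\end{lemma}
\begin{proof}
Let $N_j(\tau)$ be the number of edges in bands above $j$ after the moves of phase $\tau$, or $0$ if the run stops before these moves. By Lemma~\ref{lem:fail},
\[
\E[N_j(\tau)]\le(1+2/\eta^2)\,\E[N_j(\tau-1)]+3M\exp(-\eta^2L_j).
\]
As $N_j(0)=0$, induction gives $\E[N_j(\tau)]\le A^\tau M\exp(-\eta^2L_j)$. An abort requires $N_j(\tau)>M_{j+1}=M\exp(-\eta^2L_j/2)$ for some $j\ge0$ and $\tau\le T$. By Markov's inequality, its probability is at most
\[
TA^T\sum_{j\ge0}\exp(-\eta^2L_j/2)\le2TA^T\exp(-\eta^2L_0/2)\le\frac14.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
If Algorithm~\ref{alg:update} neither aborts nor finds a witness, it returns a fractional orientation of $G'$ with load at most $(1+20\eta)d$.
\end{lemma}
\begin{proof}
Fix an edge $e=uv$. Call a phase \emph{bad} if $e$ fails or one of its half-edges receives a lease. The edge fails at most $J\le s$ times. While a lease for $\theta$ is valid, its holder has delay at most $\theta$, and so cannot receive another lease for $\theta$. A half-edge thus receives at most $1+\eta T/\theta$ leases for $\theta$. Summing over $\theta\in\{1,2,\dots,\Lambda/2\}$, it receives at most $s+2\eta T$ leases. Hence at most $3s+4\eta T=5\eta T$ phases are bad.

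In any other phase, $y(u,e)+y(v,e)\ge1-5\eta$, and a half-edge of delay greater than $1$ contributes less than $\eta$ to this sum. So $x_\tau(u,e)+x_\tau(v,e)\ge1-7\eta$. Averaged over all phases, the two shares of $e$ sum to at least $(1-5\eta)(1-7\eta)\ge1-12\eta$.

By Claim~\ref{cl:classes} with $\theta=1$, we have $\sum_e x_\tau(v,e)\le(1+5\eta)d$ for all $v$ and $\tau$. After rescaling, the load is at most $(1+5\eta)d/(1-12\eta)\le(1+20\eta)d$.
\end{proof}

\subsection{Exponentiation with Changing Delays}\label{sec:mpc}
We draw all coins at the start, one for each half-edge, phase $\sigma\le T$, and step $t\le L_J$. They occupy $\tO(M)$ words. For the current phase and for every future phase, we maintain neighborhoods in the following graphs.

\begin{definition}[Dependency Graphs and Balls]
The directed graph $\D_\sigma$ has a \emph{node} $(v,t)$ for each $v\in V$ and each \emph{level} $t\in\{0,\dots,L_J\}$. For $t\ge1$, the node $(v,t)$ has
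\begin{enumerate}
\item an arc of length $1$ to $(v,t-1)$, and
\item for each edge $e=vu$ such that $(v,e)$ is sampled in step $t$ of phase $\sigma$, an arc to $(u,t-1)$ labeled $e$, whose length is the \emph{current} delay of $(v,e)$.
\end{enumerate}
The graph $\D_{\sigma,j}$ is defined in the same way, using only the edges whose current band is at least $j$, and their endpoints. The \emph{$R$-ball} of a node consists of the arcs on paths of length at most $R$ that start at the node.
\end{definition}

The arcs of $\D_\sigma$ never change; only their lengths do. Set $\beta=64pd/\eta^2$.

\begin{lemma}[Ball Sizes]\label{lem:balls}
With high probability, in every phase $\tau$, for all $\sigma\ge\tau$ and all $R\le\Lambda$, every $R$-ball of $\D_\sigma$ has $O(\beta^R\log^2n)$ arcs.
\end{lemma}
\begin{proof}
Condition on the delays of phase $\tau$. They depend only on earlier phases, so they are independent of the coins of phase $\sigma$. By Claim~\ref{cl:classes}, the expected sum of $\beta^{-\mathrm{length}}$ over the arcs that leave any one node is at most
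\begin{equation}\label{eq:kraft}
\frac1\beta+\frac{pd}{\eta^2}\sum_{\theta\ge1}\Bigl(\frac8\beta\Bigr)^\theta\le\frac1\beta+\frac14\le\frac12 .
\end{equation}
Fix a node $a$ in level $t$, and let $W_0=1$. For $1\le i\le t$, let $W_i$ be the sum of $\beta^{-\dist(a,a')-\mathrm{length}(g)}$ over all nodes $a'$ in level $t-i+1$ and all arcs $g$ that leave $a'$.

Reveal the coins level by level, downward from level $t$. Before the arcs that leave level $t-i+1$ are revealed, the distances from $a$ to this level are known, and $\sum_{a'}\beta^{-\dist(a,a')}\le W_{i-1}$. So $W_i$ is conditionally a sum of independent variables in $[0,1]$. By \eqref{eq:kraft}, its mean is at most $W_{i-1}/2$. Let $Z$ be a large constant times $\ln n$. If $W_{i-1}\le Z$, a Chernoff bound gives $W_i\le Z$ except with probability $\exp(-Z/6)$. With high probability, then, $W_i\le Z$ for all $i$, $a$, $\sigma$ and $\tau$.

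Each arc of the $R$-ball of $a$ contributes at least $\beta^{-R}$ to some $W_i$ with $1\le i\le R$. The ball therefore has at most $RZ\beta^R$ arcs.
\end{proof}

\paragraph{Stored balls.} In phase $\tau$, for all $\sigma\ge\tau$ and $j\le J$, every node of $\D_{\sigma,j}$ stores its $R_j$-ball in $\D_{\sigma,j}$, where
\[
R_j=\frac{\delta\eta^2L_j}{48\ln\beta},\qquad\text{so that}\qquad\beta^{R_j}=(M/M_j)^{\delta/12}\le n^{\delta/4}.
\]
In particular $R_j<\Lambda$. We abort if a ball violates the bound of Lemma~\ref{lem:balls}. The graph $\D_{\sigma,j}$ has $\tO(M_j)$ nodes. For $j\ge1$ this follows from the abort rule of Algorithm~\ref{alg:update}, and for $j=0$ it follows from $M/M_0=\poly(\log n)$. Since $\beta^{2R_j}\le\min\{M/M_j,\,n^{\delta/2}\}$, both memory limits allow each node to fetch the balls of all nodes in its own ball.

\begin{lemma}[Updating the Balls]\label{lem:update}
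The stored balls of phase $1$ can be built in $O(1)$ rounds. Given the stored balls of a phase and the next state, the stored balls of the next phase can be built in $O(1)$ rounds.
\end{lemma}
\begin{proof}
In phase $1$, every labeled arc has length $\Lambda>R_j$. The balls contain only unlabeled arcs and need no exploration.

For a later phase, fix $\sigma$ and $j$, and let $i=\max\{j-1,0\}$. A band rises by at most one, so the new $\D_{\sigma,j}$ is a subgraph of the old $\D_{\sigma,i}$. The old length of an arc is at most twice its new length.

Each node $a$ of the new $\D_{\sigma,j}$ forms an arc set $B(a)$. It consists of the old $R_i$-ball of $a$, together with the arcs of the new $\D_{\sigma,j}$ that leave $a$ and have new length at most $R_j$. The node fetches the new bands and lengths of these arcs. It then \emph{trims} $B(a)$: it keeps only the arcs on paths from $a$ that lie in $B(a)$ and in the new $\D_{\sigma,j}$, and that have new length at most $R_j$. Next we repeat the following three times: add to $B(a)$ the sets $B(a')$ of all nodes $a'$ that occur in $B(a)$, and trim again. A trimmed set is contained in the new $R_j$-ball, so the memory bounds hold.

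It remains to show that nothing is missing. Consider a path from $a$ in the new $\D_{\sigma,j}$ of new length at most $R_j$. Its old length is at most $2R_j\le4R_i$. Cut it into pieces by alternately removing a maximal prefix of old length at most $R_i$, which may be empty, and a single arc. A prefix and the arc after it have old length greater than $R_i$. So there are at most three such pairs and one final prefix, which makes at most seven pieces. Each piece lies in the initial trimmed set of its first node. By induction, after $k$ repetitions, any $2^k$ or fewer consecutive pieces lie in the set of their first node. Three repetitions therefore recover the path.
\end{proof}

\begin{lemma}[Simulating a Phase]\label{lem:simulate}
Given the stored balls, a phase of Algorithm~\ref{alg:update} takes $O(\log\beta)$ rounds.
\end{lemma}
\begin{proof}
Let $\tau$ be the phase. We run all bands in parallel, so fix a band $j$. The \emph{cutoff} of $(v,\theta,t)$ is the $r_\theta$-th smallest key of a sampled edge in the list of $(v,\theta)$ in step $t$. It is $+\infty$ if there are too few sampled edges, and $-\infty$ if $v$ is blocked. An edge in the list is selected exactly when its key is at most the cutoff. Thus $c_t(e)$ can be computed from the identifier and the two delays of $e$, and the cutoffs of its endpoints up to step $t$. All cutoffs of a vertex fit in $\poly(\log n)$ words.

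Split the steps into blocks of at most $\lfloor R_j/2\rfloor+1$ steps, using at most $2L_j/R_j+1=O(\log\beta)$ blocks. Suppose that all cutoffs up to step $t_0$ are known and that a block starts at step $t_0+1$. We compute its cutoffs in $O(1)$ rounds.

First, every edge computes its counters up to step $t_0$. Sorting then gives the cutoffs of all triples $(v,\theta,t)$ in the block with $t-\theta\le t_0$. Call these cutoffs \emph{early}.

Next, every node $a=(v,t)$ with $t$ in the block takes its ball in $\D_{\tau,j}$. It fetches the bands and delays of the edges in the ball. For the vertices in the ball, including $v$, it fetches the known cutoffs and whether they are blocked. Call a node $(u,t')$ \emph{relevant} if $t_0<t'\le t$ and its distance from $a$ is at most $2(t-t')$. We claim that $a$ can compute the cutoffs of all relevant nodes, in increasing order of $t'$.

Consider a relevant node $(u,t')$ and a delay $\theta$ whose cutoff is not early, so that $\theta\le t'-t_0-1$. The arc of each sampled edge $e=uu'$ in this list lies in the ball of $a$, because
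\[
2(t-t')+\theta\le2(t-t_0-1)\le R_j .
\]
The key of $e$ is determined by the cutoffs at the nodes $(u,t'')$ and $(u',t'')$ with $t''\le t'-\theta$. If $t''\le t_0$, these cutoffs were fetched. Otherwise both nodes are relevant, since their distance from $(u,t')$ is at most $\theta+(t'-1-t'')\le2(t'-t'')$. This proves the claim. As $a$ itself is relevant, it obtains its own cutoffs.

Once all cutoffs are known, the $O(\log^2n)$ witness tests run in parallel by aggregation. The values $y$, the leases, the new bands and the blocked vertices are computed in the same way.
\end{proof}

\begin{lemma}[Fractional Orientation]\label{lem:fractional}
One can compute a vertex set of density at least $\alpha/(1+25\eta)$ in $G$, and a fractional orientation of $G$ with load at most $(1+25\eta)\alpha$ whose shares are multiples of $\eta$. This takes $O(\log\log n)$ rounds with high probability, or $O(\log(2\lambda)\log\log n)$ rounds deterministically.
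\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:update} and~\ref{lem:simulate}, Algorithm~\ref{alg:update} takes $O(T\log\beta)$ rounds. By Lemmas~\ref{lem:abort} and~\ref{lem:balls}, it aborts with probability at most $1/2$. We try the guesses $d_0=\kappa$ and $d_{i+1}=\lceil(1+\eta)d_i\rceil\le(1+2\eta)d_i$ in parallel, up to the first one that exceeds $4\kappa n$.

In the randomized algorithm we take $p=\kappa/d$, so $\beta=O(1)$. We make $O(\log n)$ independent runs per guess, in parallel. With high probability, every guess has a run that does not abort. For the least guess $d\ge\alpha(G')$ there is no witness. By Lemma~\ref{lem:correct}, this guess yields a fractional orientation of $G'$ with load at most $(1+20\eta)(1+2\eta)\alpha(G')$. The largest guess with $(1+20\eta)d<\alpha(G')$ exists because $\alpha(G')\ge2\kappa$. It cannot yield a fractional orientation, so it yields a witness, of density greater than $d\ge\alpha(G')/((1+20\eta)(1+2\eta))$.

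We keep the best fractional orientation and the densest witness found. Averaging the shares over the copies of each edge returns us to $G$, where loads and densities are smaller by the factor $4\kappa$. Finally we apply Claim~\ref{cl:discrete} and use $(1+20\eta)(1+2\eta)^2\le1+25\eta$.

In the deterministic algorithm we take $p=1$. A run then involves no randomness and aborts with probability less than $1$, so it never aborts. Guess $d$ takes $O(\log d\cdot\log\log n)$ rounds. We stop once some guess has returned a fractional orientation and all smaller guesses have finished. This happens within $O(\log(2\lambda)\log\log n)$ rounds, and the same bounds hold.
\end{proof}

\subsection{Rounding}\label{sec:round}
\begin{lemma}\label{lem:round}
Given a fractional orientation of $G$ with load $a$ whose shares are multiples of $\eta$, one can compute an orientation with outdegree at most $\lceil(1+\eta)a+1/2\rceil$ in $O(\log\log n)$ rounds, with high probability.
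\end{lemma}
\begin{proof}
Edges with shares $0$ and $1$ are already oriented, and we set them aside. Let $\Delta=4/\eta^2$. Split every vertex with more than $\Delta$ remaining edges into copies that have between $\Delta/2$ and $\Delta$ edges each. The resulting graph $F$ has maximum degree at most $\Delta$. We orient $F$ so that a vertex of load $y$ in $F$ gets outdegree at most $\lceil y+1/2\rceil$. This suffices for the vertices that were not split. It also suffices for the others, since a copy has $y\ge\eta\Delta/2=2/\eta$ and hence $\lceil y+1/2\rceil\le(1+\eta)y$.

\medskip\noindent\textbf{Stages.} Let $b=\log(1/\eta)$, and let $\pi>0$ be a small constant. We run stages $i=b,b-1,\dots,1$. At the start of stage $i$, all shares are multiples of $2^{-i}$. Call an edge \emph{odd} if its two shares are odd multiples of $2^{-i}$.

In each stage, every vertex that has not yet \emph{fired} does so with probability $\pi$. Every vertex orders its odd edges uniformly at random and pairs consecutive ones. If their number is odd, the last edge stays unpaired. If their number is positive and even, and the vertex fires in this stage, the last two edges stay unpaired. The pairs link the odd edges into open and closed trails. We direct each trail consistently, and on each of its edges we move $2^{-i}$ from the share of the head to the share of the tail. All shares are now multiples of $2^{-(i-1)}$ in $[0,1]$.

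\medskip\noindent\textbf{Outdegree.} A pair does not change the load of its vertex. So, in a stage $i$ in which the vertex does not fire, its new load is at most its old load rounded up to a multiple of $2^{-(i-1)}$. If it fires, the same holds after adding $2^{-i}$ to the old load. A vertex fires at most once. Its final load is therefore at most $\lceil y+2^{-i}\rceil$ for some $i\ge1$.

\medskip\noindent\textbf{Round Complexity.} We show that all trails have $O(\log n)$ edges with high probability. Each edge can then learn its trail by exponentiation in $O(\log\log n)$ rounds.

Fix a stage, and let $k$ be a sufficiently large multiple of $\lceil\log n\rceil$. The vertices have fired before this stage independently, each with probability at most $b\pi$. The graph $F$ has at most $|V(F)|(4\Delta)^k$ connected sets of $k$ vertices. In a given one, at least half of the vertices have fired with probability at most $2^k(b\pi)^{k/2}$. Choose $\pi$ so that $8\Delta\sqrt{b\pi}\le1/2$. Then, with high probability, every connected set of $k$ vertices contains at least $k/2$ that have not fired before this stage.

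Now follow a trail from a given edge in a given direction, revealing the choices of a vertex in this stage when it is first visited. At the first visit to a vertex that has not fired before, the trail ends with probability at least $\pi/\Delta$. So the trail continues past $k$ distinct vertices with probability at most $(1-\pi/\Delta)^{k/2}$. Degrees are bounded, so a union bound over the starting edges completes the proof.
\end{proof}

\MainThm*
\begin{proof}
Choose $\eta$ with $(1+\eta)(1+25\eta)\le1+\eps/2$, and let $k=\lceil\alpha\rceil$. Lemma~\ref{lem:fractional} provides the dense set. Together with Lemma~\ref{lem:round}, it gives outdegree at most $\lceil(1+\eps/2)k+1/2\rceil$. If $\eps k\ge1$, then $(1+\eps/2)k+1/2\le(1+\eps)k$. If $\eps k<1$, the outdegree is at most $k+1=\lceil(1+\eps)k\rceil$.
\end{proof}

\section{Coloring Algorithm}
We first turn the fractional orientation into layers, and then color the layers. Both parts use the following form of the directed exponentiation and budget boosting of~\cite{GG25}.

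\begin{lemma}[Shrinking Processes]\label{lem:shrink}
Let $K\ge2$ and $1/\log n\le\gamma\le1$. Consider a process that removes vertices, in steps, from a directed graph of outdegree at most $K$ whose arcs run along edges of $G$. Suppose that
\begin{enumerate}
\item at most $2^{-\gamma t}n\poly(\log n)$ vertices remain after $t$ steps;
\item a single step takes $O(1)$ rounds; and
\item a batch of $R$ steps takes $O(1)$ rounds if each remaining vertex knows its $2R$-hop out-neighborhood in the remaining graph, with memory within a $\poly(\log n)$ factor of these neighborhoods.
\end{enumerate}
Then the process can be completed in $O(\gamma^{-1}\log K\cdot\log\log n)$ rounds.
\end{lemma}
\begin{proof}
After $t$ steps, let $R=\lfloor c\gamma t/\log K\rfloor$ for a small constant $c>0$. We execute a batch of $R$ steps, or a single step if $R=0$. From one batch to the next, $R$ grows to at most $2R+1$. The new neighborhoods can therefore be obtained by deleting the removed vertices from the old ones and doubling $O(1)$ times. For the first batch with $R\ge1$, we start from the adjacency lists.

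A remaining vertex needs $K^{O(R)}=2^{O(c\gamma t)}$ records. While vertices remain, $2^{\gamma t}\le n^2$. So for small $c$ the local memory suffices, and by (1) the global memory does too. Every batch or single step multiplies $t$ by $1+\Omega(\gamma/\log K)$, and the process ends after $O(\gamma^{-1}\log n)$ steps.
\end{proof}

\begin{lemma}[Layering]\label{lem:layers}
Given $a\ge1/2$ and a fractional orientation of load at most $a$ whose shares are multiples of $\eta$, one can deterministically compute, in $O(\log(2+a)\log\log n)$ rounds, a layer assignment such that
\begin{enumerate}
\item every vertex has at most $(2+\eta)a$ neighbors in its own or higher layers, and
\item for every $t$, at most $(1+\eta)^{-t}n$ vertices lie above layer $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The layer of a vertex is the step in which it is removed. Consider a batch of $R\ge1$ steps, and let $U$ be the set of vertices that remain at its start. For $v\in U$, define the weighted walk counts
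\[
\omega_0(v)=1,\qquad\omega_i(v)=\frac1{(1+\eta)a}\sum_{u\in U:\ uv\in E}x(u,uv)\,\omega_{i-1}(u).
\]
We remove $v$ in the first step $i\in\{1,\dots,R\}$ of the batch with $\omega_i(v)<1$, if there is one.

The shares of each vertex $u$ sum to at most $a$, so $\sum_v\omega_i(v)\le(1+\eta)^{-i}|U|$. Hence at most $(1+\eta)^{-i}|U|$ vertices survive step $i$ of the batch, which gives (2).

Suppose that $v$ is removed in step $i$ of the batch, and let $Y$ be the set of its neighbors in its own or higher layers. Every $u\in Y$ lies in $U$ and has $\omega_{i-1}(u)\ge1$. So $\omega_i(v)<1$ implies $\sum_{u\in Y}x(u,uv)<(1+\eta)a$. Adding $\sum_{u\in Y}x(v,uv)\le a$ gives (1).

For the implementation, draw an arc from $u$ to $v$ whenever $x(u,uv)>0$. The outdegree is at most $K=a/\eta$. The value $\omega_i(v)$ is a sum over the directed walks of length $i$ in $U$ that end at $v$, and all numbers involved have $\poly(\log n)$ bits. Each vertex uses its out-neighborhood to compute the contributions of the walks that start at it, and we aggregate these by endpoint and length. A single step needs only one aggregation. Lemma~\ref{lem:shrink} now applies with $\gamma=\log(1+\eta)$.
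\end{proof}

\LayerThm*
\begin{proof}
Choose $\eta$ with $(2+\eta)(1+25\eta)\le2+\eps$. Apply the deterministic version of Lemma~\ref{lem:fractional}, and then Lemma~\ref{lem:layers}.
\end{proof}

\ColoringThm*
\begin{proof}
Lemma~\ref{lem:fractional} gives a fractional orientation of load $a\le(1+25\eta)\alpha$.

\medskip\noindent\textbf{Random partitioning.} Let $a_0$ be a large constant times $\eta^{-2}\ln n$, and let $P=\max\{1,\lfloor a/a_0\rfloor\}$. Assign each vertex independently to a uniformly random one of $P$ parts, and delete the edges between different parts. With high probability, the remaining load of every vertex is at most $a'=(1+\eta)a/P=O(\log n)$. This is trivial if $P=1$, and otherwise it follows from a Chernoff bound.

We color the remaining graph with $K=\lfloor(2+\eta)a'\rfloor+1$ colors, and give each part its own copy of the palette. Since $P\le1+\eta a$, the number of colors is
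\[
PK\le(2+\eta)(1+\eta)a+P\le(2+5\eta)a+1,
\]
which is at most $(2+\eps)\alpha+1$ for small $\eta$.

\medskip\noindent\textbf{Layering.} Apply Lemma~\ref{lem:layers} with load bound $a'$. Every vertex has at most $K-1$ neighbors in its own or higher layers, and we draw arcs from it to these neighbors. For each power of two $L$, the layers $L,\dots,2L-1$ form a \emph{group}, which has at most $(1+\eta)^{-(L-1)}n$ vertices. We color the $O(\log\log n)$ groups one at a time, from the highest to the lowest.

\medskip\noindent\textbf{Coloring a group.} We use random color trials~\cite{Lub93}. An uncolored vertex of the group is \emph{ready} if all its neighbors in higher layers are colored. In each step, with probability $1/2$, a ready vertex proposes a uniformly random color not used by its colored neighbors. It keeps this color if no neighbor proposes the same one. The colored and the ready neighbors of a ready vertex all lie in its own or higher layers. So if it has $k$ ready neighbors, it has at least $k+1$ free colors. It succeeds with probability at least $\frac12\bigl(1-\frac{k/2}{k+1}\bigr)\ge\frac14$, whatever happened in earlier steps.

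Suppose that $v$ is uncolored after $t$ steps. Move from $v$ to its higher-layer neighbor in the group that is colored last, and repeat as long as possible. This gives a directed path with at most $L$ vertices. The steps $1,\dots,t$ split into consecutive, possibly empty intervals, one for each vertex of the path in reverse order. Each vertex is ready throughout its interval, and it stays uncolored in every step of the interval except perhaps the last. There are at most $K^L$ paths and at most $\binom{t+L}{L}$ splittings per path. Hence $v$ is uncolored after $t$ steps with probability at most
\[
K^L\binom{t+L}{L}\Bigl(\frac34\Bigr)^{t-L}.
\]
This is at most $2^{-t/5}$ when $t\ge CL\log K$, for a large constant $C$. For smaller $t$ we use the bound on the size of the group. In both cases, the expected number of uncolored vertices in the group is at most $2n\cdot2^{-\gamma t}$, where $\gamma=\eta/(C\log K)$.

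\medskip\noindent\textbf{Simulation in MPC.} Apply Markov's inequality with a union bound over all groups and all $t=O(\gamma^{-1}\log n)$. With probability at least $1/2$, every group has at most $2^{-\gamma t}n\log^3n$ uncolored vertices after $t$ of its steps, for all $t$. We make $O(\log n)$ independent runs in parallel and discard any run that violates this bound. With high probability, some run is never discarded.

Before each batch, every uncolored vertex of the group learns the colors of its colored neighbors and draws its coins. The outcome of a step at $v$ depends only on vertices within two hops of $v$ along arcs. So Lemma~\ref{lem:shrink} applies, with colored vertices counted as removed. A group takes $O(\log^2K\cdot\log\log n)$ rounds. Since $K=O(\log n)$, the total is $O((\log\log n)^4)$.
\end{proof}

\end{document}
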